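\documentclass[runningheads]{llncs}
\usepackage{enumitem}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}
\title{Decomposing Non-Simple $k$-Matching-Planar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A drawing of a graph is $k$-matching-planar if no edge is crossed by $k+1$ pairwise independent edges. Hendrey, Karol, and Wood proved a product structure theorem for graphs with such a drawing, assuming that the drawing is simple or, more generally, that only boundedly many edges at any vertex cross pairwise. They left the case of arbitrary drawings open. We settle it: every graph with a $k$-matching-planar drawing is a subgraph of the strong product of a graph of treewidth $O(k)$, a path, and a clique of order $O(k)$. The bound on the treewidth is optimal up to a constant factor, even for simple drawings, and the theorem holds on every fixed surface. It follows that the queue number and the nonrepetitive chromatic number of these graphs are bounded in terms of $k$ alone.

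\keywords{Non-simple drawings \and $k$-Matching-planar graphs \and Beyond-planar graphs \and Product structure.}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A drawing of a graph is \emph{$k$-matching-planar} if, for each edge~$e$, every matching among the edges that cross~$e$ has size at most~$k$. The endpoints of a maximal such matching cover all edges crossing~$e$, so these edges form at most $2k$ fans, which may be arbitrarily large. Every $k$-planar drawing (at most $k$ crossings per edge) is $k$-matching-planar, and every fan-planar drawing~\cite{KU} is $1$-matching-planar. Our graphs are finite and have neither loops nor parallel edges.

The \emph{strong product} $A\boxtimes B$ of two graphs has vertex set $V(A)\times V(B)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. The \emph{row treewidth} of a graph~$G$ is the least treewidth of a graph~$H$ such that $G\subseteq H\boxtimes P$ for some path~$P$, where $\subseteq$ denotes containment up to isomorphism. A class of graphs has \emph{product structure} if its row treewidth is bounded.

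For graphs with a $k$-matching-planar drawing, product structure is known under either of the following assumptions, of which the second is weaker~\cite{HKW}:
\begin{enumerate}[leftmargin=*,label={A\arabic*}]
\item\label{a:simple} The drawing is \emph{simple}: any two edges have at most one common point.
\item\label{a:t} For some fixed $t\ge2$, no $t$ edges with a common endpoint cross pairwise.
\end{enumerate}
This paper is about drawings that need not satisfy either of them.

\paragraph{Previous and related work.}
Building on work of Pilipczuk and Siebertz~\cite{PS}, Dujmovi\'c et al.~\cite{DJMMUW} proved that planar graphs, and graphs of bounded Euler genus, have product structure. They deduced that these graphs have bounded queue number. Dujmovi\'c, Morin, and Wood~\cite{DMW} extended the theorem to $k$-planar graphs. Distel et al.~\cite{DHSW} showed that $k$-planar graphs are contained in products $H\boxtimes P\boxtimes K_c$ where only~$c$ depends on~$k$, while the treewidth of~$H$ is bounded by an absolute constant. Product structure is also known for graphs with a simple fan-planar drawing~\cite{HW} and for string graphs of bounded maximum degree~\cite{Karol}.

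Drawings in which no edge is crossed by a large matching appear in the study of grids by Ackerman et al.~\cite{AFPS}. Merker et al.~\cite{MSSU} call them $k$-independent crossing and raise the question of product structure. The work closest to ours is due to Hendrey, Karol, and Wood~\cite{HKW}. They bound the row treewidth by a function of~$k$ under~\ref{a:simple}, and by a function of $k$ and~$t$ under~\ref{a:t}. Their proof colors the edges with boundedly many colors so that crossing edges get different colors. Without~\ref{a:t} there is no such coloring, since already a star can be drawn with all edges crossing pairwise, and this drawing is $1$-matching-planar. A $2$-layer variant of the class is studied in~\cite{ORS}.

For two subclasses, non-simple drawings can be traded for simple ones. Hoffmann et al.~\cite{HLRT} turn $k$-planar drawings into simple $f(k)$-planar drawings. Klemz, Knorr, Reddy, and Schr\"oder~\cite{KKRS} turn fan-planar drawings into simple fan-planar drawings. The central move of the latter paper reroutes an edge along another edge of a fan, all the way to the apex of that fan, which is called the \emph{special} vertex. The crossings on the new route are then controlled by the fan condition of the edge that is followed.

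\paragraph{Contribution.}
The results above leave two questions unanswered.
\begin{enumerate}
\item Is the row treewidth of a graph with an arbitrary $k$-matching-planar drawing bounded by a function of~$k$?
\item If such graphs are contained in products $H\boxtimes P\boxtimes K_c$ with $c$ depending only on~$k$, how large does the treewidth of~$H$ have to be?
\end{enumerate}
Question~1 is the case left open in~\cite{HKW}. Our main theorem answers it affirmatively.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with a (not necessarily simple) $k$-matching-planar drawing on a surface of Euler genus~$g$. Then $G\subseteq H\boxtimes P\boxtimes K_c$, where $H$ is a graph of treewidth at most $400(k+2)$, $P$ is a path, and $c=\max\{36,16g\}\cdot(k+2)$.
\end{theorem}

We have not optimized the constants. Together with the next theorem, this shows that the answer to question~2 is $\Theta(k)$, in contrast to the $k$-planar case.

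\begin{theorem}\label{thm:lower}
For all $k\ge0$ and $c\ge1$ there is a graph~$G$ with a simple $k$-matching-planar drawing in the plane such that $G\subseteq H\boxtimes P\boxtimes K_c$, for a path~$P$, implies that $H$ has treewidth at least $k+1$.
\end{theorem}

Theorem~\ref{thm:main} and its proof have the following consequences, where $k,\Delta\ge1$. We are not aware of an earlier polynomial bound on the row treewidth, even under~\ref{a:simple}.

\begin{corollary}\label{cor:queue}
Every graph as in Theorem~\ref{thm:main} has row treewidth $O((g+1)k^2)$. Its queue number and its nonrepetitive chromatic number are at most $(g+1)2^{O(k)}$.
\end{corollary}

\begin{corollary}\label{cor:tw}
Every $n$-vertex graph as in Theorem~\ref{thm:main} has layered treewidth $O((g+1)k)$ and treewidth $O(\sqrt{(g+1)kn})$.
\end{corollary}

\begin{corollary}\label{cor:string}
Every intersection graph of curves on a surface of Euler genus~$g$ that has maximum degree~$\Delta$ has row treewidth $O((g+1)\Delta^2)$.
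\end{corollary}

Our proof reroutes the curves along which we cut the surface, in a step that resembles the rerouting move of~\cite{KKRS}. The drawing itself is never changed, and we do not decide whether it can be redrawn as a simple $f(k)$-matching-planar drawing. We borrow three ideas. The recursion on unions of three paths, and the initial cut for surfaces, follow~\cite{DJMMUW,PS}. Balanced separators made of root paths go back to Lipton and Tarjan~\cite{LT}; we need a version in which the paths do not come from a common tree. Balancing different weights in turn is familiar from recursive divisions of planar graphs~\cite{KMS}.

Section~\ref{sec:terminology} fixes the notation, and Section~\ref{sec:main} constructs the decomposition. Theorem~\ref{thm:lower} and the corollaries are proved in Appendices~\ref{app:lower} and~\ref{app:cor}.

\section{Terminology}
\label{sec:terminology}

Surfaces are closed and connected, and drawings in the plane are regarded as drawings on the sphere. Edges are simple curves that contain no vertex in their interior. Two edges have finitely many common points, each of which is a common endpoint or a crossing. Homology is taken over~$\mathbb Z_2$.

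Fix a $k$-matching-planar drawing of a graph~$G$ on a surface~$S$ of Euler genus~$g$, and put $\kappa=k+2$. Two edges \emph{meet} if they have a common point; in particular, every edge meets itself. At most two edges of a matching contain an endpoint of a given edge~$e$, and at most~$k$ others cross~$e$. Hence,
\begin{equation}\label{eq:kappa}
\text{every edge meets at most $\kappa$ edges of any matching.}
\end{equation}

Let $J$ be the graph on $E(G)$ in which distinct edges are adjacent if they meet. Different components of~$J$ correspond to vertex-disjoint subgraphs of~$G$, and the conclusion of Theorem~\ref{thm:main} is preserved under disjoint unions. So we assume that $J$ is nonempty and connected and that $G$ has no isolated vertex. Fix an edge~$e_0$ and an endpoint~$r$ of~$e_0$. The \emph{depth} $d(e)$ of an edge~$e$ is its distance from~$e_0$ in~$J$. A \emph{ladder} is a set of edges with pairwise distinct depths. The \emph{layer} $\lambda(v)$ of a vertex~$v$ is the least depth of an edge incident to~$v$. The edges at~$v$ meet pairwise, so
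\begin{equation}\label{eq:layer}
\lambda(v)\in\{d(e)-1,\,d(e)\}\quad\text{for both endpoints $v$ of every edge $e$.}
\end{equation}
In particular, the layers of adjacent vertices differ by at most one.

Choose a simplicial triangulation~$T$ of~$S$ in which all vertices and crossings of the drawing are vertices and every edge of~$G$ is a path. We call the vertices, edges, and faces of~$T$ \emph{nodes}, \emph{links}, and \emph{triangles}. The words vertex and edge are reserved for~$G$. A set of nodes is \emph{connected} if it induces a connected subgraph of~$T$, and an edge \emph{meets} the set if it contains one of its nodes. A set~$A$ of nodes is \emph{carried} by $F\subseteq E(G)$ if every node of~$A$ that lies on some edge lies on an edge of~$F$.

We write $[A]$ for the union of the closed dual cells of the nodes in~$A$. Exactly three cells meet at each dual vertex, so $[A]$ is a compact subsurface of~$S$. It deformation retracts to the subcomplex of~$T$ induced by~$A$. We call~$A$ a \emph{disk} if $[A]$ is a closed disk.

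Finally, we fix for every node~$z$ a walk in~$T$ from $z$ to~$r$, called the \emph{route} of~$z$. It starts with a shortest path from~$z$ to a node that lies on an edge. Let $e_m$ be such an edge, where $m=d(e_m)$, and let $e_m,e_{m-1},\dots,e_0$ be a shortest path in~$J$. The route continues along~$e_m$ to a node of~$e_{m-1}$, then along~$e_{m-1}$ to a node of~$e_{m-2}$, and so on, and at last along~$e_0$ to~$r$. Thus, every route is carried by a ladder. Different routes may cross each other arbitrarily.

\section{The Decomposition Procedure}
\label{sec:main}

We prove Theorem~\ref{thm:main} by cutting~$T$ recursively along connected sets of nodes, called walls. The first wall cuts the surface into disks (Lemma~\ref{lem:first}). Every later wall consists of at most three routes. Each of them is rerouted through a special vertex as soon as it runs into an edge that is involved with an earlier wall (Lemma~\ref{lem:reroute}). The three routes can be chosen to halve any given weight (Lemma~\ref{lem:balance}), which lets us maintain several invariants (Lemma~\ref{lem:invariants}). These imply that the vertices that remain in a disk have neighbors in only $O(k)$ of the parts constructed so far (Lemma~\ref{lem:neighbors}).

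The procedure builds a rooted tree whose members are sets of nodes, called \emph{regions}. The root is $V(T)$. Each region~$C$ receives a nonempty \emph{wall} $W(C)\subseteq C$, and its children are the components of $C\setminus W(C)$. The \emph{level} of a region is its distance from the root. Ancestors and descendants are always proper. The wall of an ancestor \emph{borders}~$C$ if it contains a node adjacent to~$C$. By induction on the level, every node outside~$C$ that is adjacent to~$C$ belongs to such a wall.

Once $W(C)$ is known, we choose an inclusion-maximal matching $M(C)$ among the edges that meet~$W(C)$. The set $X(C)$ of its endpoints is the set of \emph{special} vertices of~$C$. These vertices need not lie in~$C$. By maximality,
\begin{equation}\label{eq:cover}
\text{every edge that meets $W(C)$ has an endpoint in $X(C)$.}
\end{equation}
An edge is \emph{dirty} for~$C$ if one of its endpoints is special for an ancestor of~$C$, and \emph{clean} for~$C$ otherwise. Let $U(C)$ be the set of vertices of~$G$ that lie in~$C$ and are not special for any ancestor of~$C$. The \emph{part} of~$C$ is
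\[
Q(C)=U(C)\cap\bigl(W(C)\cup X(C)\bigr).
\]
The set $U(C)$ is the disjoint union of $Q(C)$ and the sets $U(C')$ of the children~$C'$ of~$C$. Hence, the nonempty parts form a partition of~$V(G)$.

\begin{remark}\label{rem:clean}
By~\eqref{eq:cover}, an edge that meets the wall of an ancestor of~$C$ is dirty for~$C$. So if an edge meets~$C$ and is clean for~$C$, then all of its nodes lie in~$C$ and both of its endpoints belong to~$U(C)$.
\end{remark}

It remains to choose the walls. The first one is obtained by a standard argument, which is given in Appendix~\ref{app:first}.

\begin{lemma}\label{lem:first}
The wall of the root can be chosen such that it contains~$r$, it is carried by $\max\{1,2g\}$ ladders, and all children of the root are disks.
\end{lemma}

The next lemma is the rerouting step. A route may meet dirty edges along its entire length. After the rerouting, all such encounters take place on two edges.

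\begin{lemma}\label{lem:reroute}
Let $C$ be a region other than the root and let $z\in C$. There are a connected set $L(z)\subseteq C$ and a set $F(z)$ of at most two edges such that
\begin{itemize}
\item $L(z)$ contains~$z$ and is adjacent to a node outside~$C$;
\item $L(z)$ is carried by a ladder together with~$F(z)$; and
\item every node of $L(z)$ that lies on an edge dirty for~$C$ lies on an edge of~$F(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow the route of~$z$ up to the first node~$q$ that lies outside~$C$ or on a dirty edge. Such a node exists since $r\notin C$, and possibly $q=z$. If $q\notin C$, let $L(z)$ consist of the nodes visited before~$q$ and let $F(z)=\emptyset$.

Otherwise, $q$ lies on an edge~$f$ with an endpoint $x\in X(A)$ for some ancestor~$A$ of~$C$. Let $f'$ be the edge of~$M(A)$ that is incident to~$x$. We abandon the route at~$q$, follow~$f$ to the special vertex~$x$, and then follow~$f'$ to a node of~$W(A)$. The resulting walk leaves~$C$, because $W(A)$ is disjoint from~$C$. Let $L(z)$ consist of the nodes that it visits before it leaves~$C$ for the first time, and let $F(z)=\{f,f'\}$.

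In both cases, the nodes visited before~$q$ belong to the route and lie on no dirty edge. All other nodes of~$L(z)$ lie on an edge of~$F(z)$.
\hfill$\square$
\end{proof}

For a triangle~$\tau$ with a node in~$C$, let $L(\tau)$ be the union of the sets $L(z)$ over the nodes $z\in C$ of~$\tau$. This set is connected and adjacent to a node outside~$C$. The wall of~$C$ will be a set of this form.

\begin{lemma}\label{lem:balance}
Let $C$ be a region that is a disk, and let its nodes have nonnegative weights. There is a triangle~$\tau$ with a node in~$C$ such that every component of $C\setminus L(\tau)$ has at most half of the weight of~$C$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ and $\mathcal E$ be the sets of triangles and links, respectively, that have a node in~$C$. We use simplicial chains modulo the subcomplex induced by $V(T)\setminus C$. So the $2$-, $1$-, and $0$-chains are the subsets of $\mathcal T$, $\mathcal E$, and~$C$. By excision, this chain complex has the homology of a disk relative to its boundary. Consequently, every $1$-cycle is the boundary of exactly two subsets of~$\mathcal T$, and these are complementary.

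For $z\in C$, let $p(z)$ be a path that starts at~$z$, runs within~$L(z)$, and ends with a link that leaves~$C$. Viewed as a $1$-chain, it has boundary~$z$. For $z\notin C$, put $p(z)=0$ and $L(z)=\emptyset$. Then every link $a=yz\in\mathcal E$ defines a $1$-cycle
\[
\gamma_a=a+p(y)+p(z).
\]

Call a subset of~$C$ \emph{heavy} if it has more than half of the weight. Suppose that $C\setminus L(\tau)$ has a heavy component~$K_\tau$ for every $\tau\in\mathcal T$. Let $a=yz\in\mathcal E$. The link~$a$ lies in exactly two triangles, and both belong to~$\mathcal T$. Any two heavy sets intersect. Therefore $C\setminus(L(y)\cup L(z))$ has a unique heavy component~$K_a$, and $K_\tau\subseteq K_a$ for both triangles~$\tau$ that contain~$a$.

No link of~$\gamma_a$ has a node in~$K_a$. Hence, a $2$-chain with boundary~$\gamma_a$ contains all or none of the triangles around any given node of~$K_a$. Since $K_a$ is connected, it contains all or none of the triangles that have a node in~$K_a$. Of the two $2$-chains with boundary~$\gamma_a$, let $D_a$ be the one that contains none.

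For $\tau\in\mathcal T$, let $D_\tau$ be the sum of the chains~$D_a$ over the links $a\in\mathcal E$ of~$\tau$. Every node $z\in C$ of~$\tau$ lies on two of these links, so the paths~$p(z)$ cancel and $\partial D_\tau=\partial\tau$. Thus, $D_\tau$ is either $\{\tau\}$ or $\mathcal T\setminus\{\tau\}$. Take any triangle with a node in~$K_\tau$. It belongs to none of the summands~$D_a$, and it differs from~$\tau$ because the nodes of~$\tau$ in~$C$ lie in~$L(\tau)$. It follows that $D_\tau=\{\tau\}$.

Now sum over all $\tau\in\mathcal T$. The result is the nonempty set~$\mathcal T$. On the other hand, every~$D_a$ occurs exactly twice, so the result is zero; a contradiction.
\hfill$\square$
\end{proof}

We will balance two quantities of a region~$C$. The first one controls the number of bordering walls. A \emph{corner} of~$C$ is a triangle with one node in~$C$ whose other two nodes belong to the walls of two different ancestors.

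The second one accounts for vertices that lie in~$C$ although they already belong to an earlier part. Let $A$ be an ancestor of~$C$ and let $x\in Q(A)\cap C$. Since $x\notin W(A)$, the vertex~$x$ is incident to an edge of~$M(A)$, which we call the \emph{tether} of~$x$. The tether meets~$W(A)$, so it leaves~$C$ when we traverse it from~$x$. We call~$x$ \emph{anchored} in~$C$ if the first node outside~$C$ on this walk belongs to~$W(A)$, and \emph{loose} in~$C$ otherwise. If $x$ is anchored in~$C$, then $W(A)$ borders~$C$.

\begin{lemma}\label{lem:invariants}
Let the wall of the root be as in Lemma~\ref{lem:first}. The other walls can be chosen such that every region~$C$ other than the root satisfies the following invariants:
\begin{enumerate}[leftmargin=*,label={I\arabic*}]
\item\label{i:disk} $C$ is a disk.
\item\label{i:odd} If the level of~$C$ is odd, then $C$ has at most $5$ corners, at most $5$ bordering walls, and at most $336\kappa$ loose vertices.
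\item\label{i:even} If the level of~$C$ is even, then $C$ has at most $7$ corners, at most $7$ bordering walls, and at most $240\kappa$ loose vertices.
\item\label{i:carry} $W(C)$ is carried by at most three ladders and at most six further edges.
\item\label{i:dirty} In every matching of~$G$, at most $6\kappa$ edges are dirty for~$C$ and meet~$W(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on the level. If $C$ is a disk and we traverse the boundary of~$[C]$, then the wall on the outer side changes only at corners. So either a single wall borders~$C$, or there are at least as many corners as bordering walls. Hence, the bounds on the bordering walls follow from those on the corners.

\paragraph{Base case.}
A region of level one is a disk by Lemma~\ref{lem:first}. It has only one ancestor, so it has no corners and no loose vertices. Thus, it satisfies \ref{i:disk}--\ref{i:even}.

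\paragraph{Inductive step.}
Let $C$ satisfy \ref{i:disk}--\ref{i:even}. We choose $W(C)$, and then verify \ref{i:carry} and~\ref{i:dirty} for~$C$ and \ref{i:disk}--\ref{i:even} for its children.

If the level of~$C$ is odd, give weight one to every loose vertex and weight zero to all other nodes. If it is even, let the weight of a node of~$C$ be the number of corners that contain it. Let $\tau$ be a triangle given by Lemma~\ref{lem:balance} and put $W(C)=L(\tau)$.

Let $F$ be the union of the sets~$F(z)$ over the nodes $z\in C$ of~$\tau$. Then $|F|\le6$, and \ref{i:carry} follows from Lemma~\ref{lem:reroute}. By the same lemma, every dirty edge that meets~$W(C)$ meets an edge of~$F$. Together with~\eqref{eq:kappa}, this proves~\ref{i:dirty}.

Now let $C'$ be a child of~$C$. The following topological fact is proved in Appendix~\ref{app:corners}.

\begin{proposition}\label{prop:corners}
The region~$C'$ is a disk, and at most two of its corners are not corners of~$C$.
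\end{proposition}

\begin{proposition}\label{prop:loose}
If $b$ walls border~$C$, then at most $12\kappa(b+1)$ vertices are loose in~$C'$ without being loose in~$C$.
\end{proposition}

\begin{proof}
Let $x$ be such a vertex, say $x\in Q(A)$. Let $q$ be the first node outside~$C'$ on the walk from~$x$ along its tether.

First, suppose that $A=C$. Then the tether belongs to~$M(C)$ and meets~$W(C)$. Since $x$ is loose in~$C'$, the node~$q$ is not in~$W(C)$, so it is in the wall of an ancestor of~$C$. By Remark~\ref{rem:clean}, the tether is dirty for~$C$.

Second, suppose that $A$ is an ancestor of~$C$. Then the tether belongs to~$M(A)$ and is dirty for~$C$. Moreover, $x$ is anchored in~$C$, so $W(A)$ borders~$C$. If $q$ were outside~$C$, it would be the first node outside~$C$ and would belong to~$W(A)$. This is impossible because $x$ is loose in~$C'$. Hence, $q$ is a node of $C\setminus C'$ adjacent to~$C'$, which means that $q\in W(C)$.

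In both cases, the tether is dirty for~$C$, meets~$W(C)$, and belongs to one of $b+1$ matchings. By~\ref{i:dirty}, each of these matchings has at most $6\kappa$ such edges, and they have at most $12\kappa$ endpoints.
\hfill$\square$
\end{proof}

If the level of~$C$ is odd, then $C'$ has at most $5+2=7$ corners and at most $336\kappa/2+72\kappa=240\kappa$ loose vertices. If it is even, then $C'$ has at most $\lfloor 7/2\rfloor+2=5$ corners and at most $240\kappa+96\kappa=336\kappa$ loose vertices. So $C'$ satisfies \ref{i:disk}--\ref{i:even}. The procedure terminates because every wall is nonempty.
\hfill$\square$
\end{proof}

From now on, the walls are those of Lemma~\ref{lem:invariants}. For a region~$C$, let $N(C)$ be the set of vertices outside~$U(C)$ that are adjacent in~$G$ to a vertex of~$U(C)$.

\begin{lemma}\label{lem:neighbors}
Every vertex of $N(C)$ belongs to the part of an ancestor of~$C$. Moreover, all but at most $396\kappa$ vertices of~$N(C)$ lie in a union of at most seven parts.
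\end{lemma}

\begin{proof}
If $C$ is the root, then $N(C)$ is empty, so assume otherwise. Let $x\in N(C)$ and let $y\in U(C)$ be adjacent to~$x$.

Let $A$ be the last region on the path from the root to~$C$ with $x\in U(A)$, and let $A'$ be the next region on this path. Then $y\in U(A')$. If $x\notin Q(A)$, then neither $x$ nor~$y$ is special for an ancestor of~$A'$, so the edge~$xy$ is clean for~$A'$. Remark~\ref{rem:clean} then gives $x\in U(A')$, contrary to the choice of~$A$. Hence, $x\in Q(A)$, which proves the first statement.

Let $\mathcal B$ be the set of ancestors whose walls border~$C$. We have $|\mathcal B|\le7$, and we count the vertices $x\in N(C)$ that belong to no part $Q(B)$ with $B\in\mathcal B$.

If such a vertex~$x$ lies in~$C$, then it is not anchored in~$C$, so it is loose in~$C$. If $x\notin C$, then the edge~$xy$ meets $W(B)$ for some $B\in\mathcal B$. Since $y\in U(C)$, we have $y\notin X(B)$, and \eqref{eq:cover} yields $x\in X(B)$. Let $f$ be the edge of~$M(B)$ incident to~$x$. If $f$ were clean for~$B$, then Remark~\ref{rem:clean} would give $x\in U(B)\cap X(B)\subseteq Q(B)$. So $f$ is dirty for~$B$; in particular, $B$ is not the root. By~\ref{i:dirty}, each $B\in\mathcal B$ accounts for at most $12\kappa$ such vertices~$x$.

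By \ref{i:odd} and~\ref{i:even}, the total is at most $\max\{336\kappa+5\cdot12\kappa,\ 240\kappa+7\cdot12\kappa\}=396\kappa$.
\hfill$\square$
\end{proof}

Lemma~\ref{lem:neighbors} bounds the treewidth of the graph obtained by identifying each part to a single vertex. Lemma~\ref{lem:first} and invariant~\ref{i:carry} bound the number of vertices that a part has in one layer. Appendix~\ref{app:main} carries out these two steps and thereby proves Theorem~\ref{thm:main}.

\newpage
\appendix

\section{Proof of Lemma~\ref{lem:first}}
\label{app:first}

\begin{proof}
Every link~$yz$ forms a closed walk with the routes of $y$ and~$z$. If we add these walks over all links of a cycle of~$T$, then every route occurs twice and cancels. So the closed walks generate $H_1(S)$, which has dimension~$g$. Choose $g$ of them that form a basis, and let $W$ consist of their nodes and~$r$. Then $W$ is connected and is carried by $\max\{1,2g\}$ ladders.

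The map $H_1([W])\to H_1(S)$ is surjective and $[W]$ is connected, so the exact sequence of the pair gives $H_1(S,[W])=0$. Let $C$ be a component of $V(T)\setminus W$. By excision, $H_1([C],\partial[C])=0$, and by Lefschetz duality, $H^1([C])=0$. A compact connected surface with nonempty boundary and trivial first cohomology over~$\mathbb Z_2$ is a disk.
\hfill$\square$
\end{proof}

\section{Proof of Proposition~\ref{prop:corners}}
\label{app:corners}

\begin{proof}
Glue a new disk~$Z$ to the boundary of~$[C]$ to obtain a sphere. Since $C$ is connected, every child of~$C$ is adjacent to the connected set~$W(C)$. So $C\setminus C'$ is connected. Moreover, $[W(C)]$ shares an arc with~$Z$, because $W(C)$ is adjacent to a node outside~$C$. Thus, the sphere is divided into the two connected subsurfaces $[C']$ and $Z\cup[C\setminus C']$. Both of them are therefore disks.

The boundary of~$[C']$ consists of arcs shared with~$[W(C)]$ and arcs shared with~$Z$. A corner of~$C'$ that is not a corner of~$C$ has one node in~$W(C)$ and one node outside~$C$. So it marks a point where the boundary switches between the two kinds of arcs.

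Suppose that there are more than two switches. Then the boundary contains points $p_1,q_1,p_2,q_2$, in this cyclic order, such that $p_1,p_2$ are interior to arcs of the first kind and $q_1,q_2$ are interior to arcs of the second kind. Join $p_1$ to~$p_2$ through the interior of~$[W(C)]$, and join $q_1$ to~$q_2$ through the interior of~$Z$. These are disjoint curves in the disk $Z\cup[C\setminus C']$ whose endpoints alternate on its boundary, which is impossible.
\hfill$\square$
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
Let $H$ be the graph whose vertices are the nonempty parts, two of them being adjacent if $G$ has an edge between them.

\paragraph{Treewidth.}
Assign the bag $Q(C)\cup N(C)$ to every region~$C$. We claim that this is a tree decomposition of~$G$. Consider an edge~$xy$ with $x\in Q(A)$ and $y\in Q(C)$, where the level of~$A$ is at most that of~$C$. If $A\ne C$, then $x\notin U(C)$, since $U(C)$ is the union of the parts of~$C$ and of its descendants. Hence, $x\in N(C)$. In either case, the bag of~$C$ contains $x$ and~$y$.

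Next, let $x\in Q(A)$. By Lemma~\ref{lem:neighbors}, the regions whose bags contain~$x$ are $A$ itself and those descendants~$C$ of~$A$ for which $x$ has a neighbor in~$U(C)$. The sets $U(C)$ grow towards the root, so these regions form a subtree that contains~$A$. This proves the claim.

Replace every vertex in every bag by its part. The subtrees of the vertices of~$Q(A)$ all contain~$A$, so we obtain a tree decomposition of~$H$. By Lemma~\ref{lem:neighbors}, each bag has at most $1+7+396\kappa$ elements. Since $\kappa\ge2$, the treewidth of~$H$ is at most $400\kappa$.

\paragraph{Layers.}
Let $C$ be a region, and let $F$ be the set of edges carrying~$W(C)$ that is given by Lemma~\ref{lem:first} or by~\ref{i:carry}. For $e\in F$, let $Y(e)$ consist of the endpoints of~$e$ and the endpoints of all edges of~$M(C)$ that meet~$e$. A vertex of~$G$ in~$W(C)$ lies on an edge of~$F$ and is thus an endpoint of that edge. An edge of~$M(C)$ contains a node of~$W(C)$ and thus meets an edge of~$F$. So $Q(C)$ is covered by the sets $Y(e)$ with $e\in F$.

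The set $Y(e)$ consists of the two endpoints of~$e$, their at most two partners in~$M(C)$, and the endpoints of at most $k$ further edges of~$M(C)$. Hence, $|Y(e)|\le2\kappa$. By~\eqref{eq:layer}, the layers of its vertices are between $d(e)-2$ and $d(e)+1$. Consequently, at most four edges of a ladder contribute to any one layer. The number of vertices of~$Q(C)$ in one layer is therefore at most $\max\{1,2g\}\cdot4\cdot2\kappa$ if $C$ is the root, and at most $(3\cdot4+6)\cdot2\kappa=36\kappa$ otherwise. Both numbers are at most $c=\max\{36,16g\}\cdot\kappa$.

For each part and each layer, give the vertices in their intersection distinct labels from $\{1,\dots,c\}$. Let $P$ be the path on $0,1,\dots,\max_v\lambda(v)$. Map every vertex of~$G$ to the triple formed by its part, its layer, and its label. This map is injective, and by~\eqref{eq:layer} it sends adjacent vertices to adjacent vertices of $H\boxtimes P\boxtimes K_c$.
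\hfill$\square$
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

\begin{proof}
We use the closure of a tree, which is a standard example for lower bounds of this kind; see~\cite{Campbell}. Take a rooted tree in which all leaves are at distance $k+1$ from the root and all other vertices have $3c(k+1)+1$ children. Let $G$ be obtained by joining every vertex to all of its ancestors. Place the vertices on a circle in preorder, in general position, and draw the edges as straight segments. This drawing is simple.

Consider crossing edges $ax$ and~$by$, where $a$ is an ancestor of~$x$ and $b$ is an ancestor of~$y$. In the preorder, we have $a<b<x<y$ or $b<a<y<x$. All vertices between $b$ and~$y$ are descendants of~$b$. So in both cases, $b$ is an ancestor of~$x$ other than~$a$. There are at most $k$ such vertices, and they cover all edges that cross~$ax$. Hence, the drawing is $k$-matching-planar.

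Suppose that $G\subseteq H\boxtimes P\boxtimes K_c$. The root is adjacent to all other vertices, so $G$ projects to at most three vertices of~$P$. Thus, at most $3c$ vertices of~$G$ project to any one vertex of~$H$. Walk from the root to a leaf, always moving to a child whose projection to~$H$ differs from those of all vertices visited before. This is possible because at most $3c(k+1)$ children are excluded in each step. The $k+2$ visited vertices form a clique of~$G$, so their projections form a clique of order $k+2$ in~$H$. Therefore, $H$ has treewidth at least $k+1$.
\hfill$\square$
\end{proof}

\section{Proofs of the Corollaries}
\label{app:cor}

\begin{proof}[of Corollary~\ref{cor:queue}]
Let $G\subseteq H\boxtimes P\boxtimes K_c$ as in Theorem~\ref{thm:main}, and let $w$ be the treewidth of~$H$. The graph $H\boxtimes K_c$ has treewidth less than $c(w+1)$, which bounds the row treewidth of~$G$. The queue number~$q$ of~$H$ is at most $2^w-1$~\cite{Wiechert}, and that of $H\boxtimes P\boxtimes K_c$ is at most $3cq+\lfloor3c/2\rfloor$~\cite{DJMMUW}. The nonrepetitive chromatic number of $H\boxtimes P\boxtimes K_c$ is at most $c\cdot4^{w+1}$~\cite{DEJWW}. Both parameters are monotone under taking subgraphs.
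\hfill$\square$
\end{proof}

\begin{proof}[of Corollary~\ref{cor:tw}]
A graph has \emph{layered treewidth} at most~$\ell$ if it has a tree decomposition and an assignment of integer layers, differing by at most one along each edge, such that every bag has at most $\ell$ vertices in each layer. By Lemma~\ref{lem:neighbors}, the bags $Q(C)\cup N(C)$ from Appendix~\ref{app:main} and the layers~$\lambda$ have this property for $\ell=8c+396\kappa$. An $n$-vertex graph of layered treewidth~$\ell$ has treewidth at most $2\sqrt{\ell n}$, by an observation of Norin recorded in~\cite{DMWlayered}.
\hfill$\square$
\end{proof}

\begin{proof}[of Corollary~\ref{cor:string}]
Let $G$ be the intersection graph. Replace the curve of each vertex~$v$ by a connected open neighborhood~$O_v$, small enough that disjoint curves have disjoint neighborhoods. Place~$v$ in~$O_v$ and draw each edge~$uv$ within $O_u\cup O_v$, in general position. If an edge~$xy$ crosses~$uv$, then $O_x\cup O_y$ intersects $O_u\cup O_v$. So $x$ or~$y$ is equal or adjacent to $u$ or~$v$. There are at most $2\Delta$ such vertices, and hence the drawing is $2\Delta$-matching-planar. The claim follows from Corollary~\ref{cor:queue}.
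\hfill$\square$
\end{proof}

\end{document}
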